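\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of optimal regularity and nondegeneracy for the fractional Alt--Phillips problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yang's theorem \cite{Yang} on the optimal regularity and nondegeneracy of minimizers for the fractional Alt--Phillips problem. Each half of the theorem comes from comparing the minimizer with an explicit competitor. The proof also gives the optimal exponent in the extension variable when that exponent is at least one.
\end{abstract}

\section{Introduction}

This paper concerns non-negative minimizers of the energy
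\[
J(u)=\frac12\int_{B_1^+}y^{1-2\sigma}|\nabla u|^2\,dx\,dy+\int_{B_1\cap\{y=0\}}u^\gamma\,dx ,
\]
where $B_1^+$ is the upper half of the unit ball of $\R^n\times\R$, $n\ge1$, and $0<\sigma,\gamma<1$. The first term is the Caffarelli--Silvestre extension energy for $(-\Delta)^\sigma$ \cite{CS}. The second can force $u$ to vanish on part of the hyperplane $\{y=0\}$. The boundary of $\{u(\cdot,0)>0\}$ within that hyperplane is the free boundary.

Let $\beta=\frac{2\sigma}{2-\gamma}$. Yang \cite{Yang} proved that if $0$ is a free boundary point, then
\[
c\,r^\beta\le\sup_{|x|<r}u(x,0)\le C\,r^\beta\qquad(0<r\le\tfrac12),
\]
and $u(\cdot,0)$ is bounded in $C^\beta$ on the ball of radius $\frac12$, with constants depending only on $n,\sigma,\gamma$. In the half-ball $B_{1/2}^+$ he obtained a $C^\beta$ bound if $\beta<1$, and a $C^\alpha$ bound for each $\alpha<1$ if $\beta\ge1$. We prove all of these statements (Theorems \ref{thm:reg} and \ref{thm:nondeg}, Corollary \ref{cor:growth}). Our bound in the half-ball is in $C^\beta$ for every $\beta$.

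The second order problem goes back to Phillips \cite{Ph} and to Alt and Phillips \cite{AP}. The limiting case $\gamma=0$ was treated by Alt and Caffarelli \cite{AC}, and in the fractional setting by Caffarelli, Roquejoffre and Sire \cite{CRS}. The only proof of the fractional theorem that we know is Yang's, on which the later work of Wu \cite{Wu} relies. It obtains the upper bound from a variant of the boundary Harnack inequality and a subsolution built with Riesz potentials and a fractional Hopf lemma. It obtains the lower bound from a compactness argument and a chain of points along which $u$ grows. For the second order problem, Ma \cite{Ma} recently gave a short proof of optimal regularity. That proof uses a Campanato iteration, followed by the iteration of a dichotomy due to De Silva and Savin \cite{DS}.

None of these devices is needed here. Let $\mu=\lim_{y\to0}y^{1-2\sigma}\partial_yu$, understood as a measure. Since $t^\gamma$ is subadditive, comparing $u$ with $u+\varphi$ gives
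\begin{equation}\label{eq:key}
\int\varphi\,d\mu\le J(\varphi)\qquad\text{for every test function }\varphi\ge0 .
\end{equation}
The right side does not involve $u$. Taking a bump function for $\varphi$, we find that $\mu$ gives mass at most $Cr^{n-2\sigma+\beta}$ to balls of radius $r$. This is exactly what makes the potential of $\mu$ a $C^\beta$ function. (The borderline value $\beta=1$ requires a second use of the same estimate for potentials.) For nondegeneracy we compare $u$ with $\min(u,w)$, where $w$ is a multiple of $|x|^2-by^2+(1+b)y^{2\sigma}$. Apart from classical facts, we quote only the basic linear estimates of Fabes, Kenig and Serapioni \cite{FKS}.

The ingredients have precedents. For the Bernoulli problem, it is a known method to bound $\Delta u(B_r)$ by adding a bump and to deduce Lipschitz continuity; see \cite{BHP} and \cite[Chapter 3]{Vel}. The measure $\mu$ is studied for the thin problem with $\gamma=0$ in \cite{EKPSS}. The subadditivity of $t^\gamma$ is commonly used together with harmonic replacement, as in \cite{ASTU}. Yang splits off a Riesz potential inside the positivity set, whereas \eqref{eq:key} lets us do so across the free boundary. Our nondegeneracy proof is a variational form of Caffarelli's paraboloid argument for the obstacle problem \cite{Caf}; see \cite[\S3]{BFR} for the fractional obstacle problem, and \cite{AC,CRS,Wu} for competitors of the form $\min(u,w)$.

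\section{Preliminaries}

\subsection{Notation and definitions}

Put $a=1-2\sigma$. We write $X=(x,y)$ and identify $\R^n$ with $\{y=0\}$. Balls $B_r(X)$ are taken in $\R^{n+1}$. For $z\in\R^n$ we set $B_r^+(z)=B_r(z)\cap\{y>0\}$ and $\Gamma_r(z)=B_r(z)\cap\{y=0\}$, and we omit the center when it is $0$. The space $C^\theta$ means $C^{0,\theta}$ for $0<\theta\le1$ and $C^{1,\theta-1}$ for $1<\theta<2$. In particular, exponent $1$ means Lipschitz. Positive constants $c,C$ are \emph{universal}, that is, they depend only on $n,\sigma,\gamma$, unless we say otherwise.

Let $H$ be the space of functions $v$ with $v,\nabla v\in L^2(B_1^+,y^a\,dX)$, and let
\[
D(v,w)=\int_{B_1^+}y^a\,\nabla v\cdot\nabla w\,dX,\qquad D(v)=D(v,v).
\]
We use the standard facts that smooth functions are dense in $H$, that $H$ is closed under truncation, and that there is a bounded trace map $H\to L^2(\Gamma_1)$ which commutes with truncation. A \emph{minimizer} is a non-negative $u\in H$ such that $J(u)\le J(v)$ for every non-negative $v\in H$ that equals $u$ near $\partial B_1$. This includes the minimizers with prescribed non-negative Dirichlet data.

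We say that $v\in H$ has \emph{flux} $\mu$, a non-negative Radon measure on $\Gamma_1$, if
\begin{equation}\label{eq:flux}
D(v,\varphi)=-\int\varphi\,d\mu\qquad\text{for all }\varphi\in C_c^\infty(B_1).
\end{equation}
This is the weak form of $\nabla\cdot(y^a\nabla v)=0$ in $B_1^+$ with $\lim_{y\to0}y^a\partial_yv=\mu$.

\subsection{Scaling}

The exponent $\beta$ satisfies $\sigma<\beta<2\sigma$ and $\beta\gamma=2\beta-2\sigma$. By this identity, both terms of $J$ scale by the same factor $r^{n-2\sigma+2\beta}$ under $v\mapsto r^\beta v(\cdot/r)$. So if $u$ is a minimizer, $z\in\R^n$ and $B_r(z)\subset B_1$, then
\[
u_{z,r}(X)=r^{-\beta}u(z+rX)
\]
is also a minimizer.

\subsection{Two linear estimates}

If $X_0=(x_0,y_0)$ with $y_0>0$, and $v\ge0$ solves $\nabla\cdot(y^a\nabla v)=0$ in $B_{y_0/2}(X_0)$, then
\begin{equation}\label{eq:interior}
|\nabla v(X_0)|\le C\,v(X_0)/y_0 .
\end{equation}
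Indeed, after a dilation $y_0=1$, so the classical Harnack inequality and gradient estimate apply.

The second estimate is also well known (compare \cite[\S2]{CSS}). We derive it from \cite{FKS} in Appendix \ref{app}.

\begin{lem}\label{lem:even}
Let $h\in H$ be non-negative, with $D(h,\varphi)=0$ for all $\varphi\in C_c^\infty(B_{3/4})$. Then
\[
\|h\|_{C^2(B_{1/2}^+)}\le C(n,\sigma)\inf_{B_{1/2}^+}h .
\]
\end{lem}

\section{Optimal growth in the second order case}

The idea is easiest to see for the energy $E(u)=\int\frac12|\nabla u|^2+u^\gamma$ of Phillips. In this section only, balls lie in $\R^n$ and $\beta=\frac2{2-\gamma}$. Later sections do not depend on this one.

\begin{lem}
A non-negative minimizer $u$ of $E$ in $B_1$ is subharmonic, and for $r\le\frac12$ its average over $\partial B_r$ is at most $u(0)+Cr^\beta$.
\end{lem}

\begin{proof}
Let $\varphi\ge0$ be a test function. Comparison with $(u-t\varphi)_+$, for $t\downarrow0$, shows that $\mu=\Delta u$ is a non-negative measure. We take the subharmonic representative of $u$. Comparison with $u+\varphi$, together with $(u+\varphi)^\gamma\le u^\gamma+\varphi^\gamma$, gives $\int\varphi\,d\mu\le E(\varphi)$. A bump of height $r^\beta$ at scale $r$ has energy $Cr^{n-2+2\beta}$, so $\mu(B_r)\le Cr^{n-2+\beta}$. By the mean value formula, the average of $u$ over $\partial B_r$ exceeds $u(0)$ by
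\[
\int_0^r\frac{\mu(B_t)}{|\partial B_t|}\,dt\le Cr^\beta.\qedhere
\]
\end{proof}

\section{Optimal regularity in the fractional case}

We use two lemmas. The first contains everything that we need from minimality. The second is linear.

\begin{lem}[The flux of a minimizer]\label{lem:flux}
Every minimizer $u$ has a flux $\mu$, and:
\begin{enumerate}
\item[(i)] $\mu(\Gamma_r(z))\le Cr^{n-2\sigma+\beta}$ whenever $B_{2r}(z)\subset B_1$;
\item[(ii)] if $u\ge m>0$ on $\Gamma_r$, where $r\le 1$, then $\mu\le\gamma m^{\gamma-1}dx$ on $\Gamma_r$.
\end{enumerate}
\end{lem}

\begin{lem}[Regularity from a bound on the flux]\label{lem:linear}
Let $\sigma<\theta\le2\sigma$ and $\theta\ne1$. Suppose that $u\in H$ is non-negative and has flux $\mu$, with $\mu(\Gamma_r(z))\le Mr^{n-2\sigma+\theta}$ whenever $B_{2r}(z)\subset B_1$. Then
\[
\|u\|_{C^\theta(B_{1/2}^+)}\le C(n,\sigma,\theta)\Big(M+\inf_{B_{1/2}^+}u\Big).
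\]
\end{lem}

\begin{thm}\label{thm:reg}
Every minimizer $u$ satisfies
\[
\|u\|_{C^\beta(B_{1/2}^+)}\le C\Big(1+\inf_{B_{1/2}^+}u\Big).
\]
In particular, if $0$ is a free boundary point, then the $C^\beta$ norms of $u$ on $B_{1/2}^+$ and on $\Gamma_{1/2}$ are universally bounded.
\end{thm}

\begin{proof}
If $\beta\ne1$, combine Lemma \ref{lem:flux}(i) with Lemma \ref{lem:linear} for $\theta=\beta$. The case $\beta=1$ is treated in \S\ref{sec:one}.
\end{proof}

Applied to the rescalings $u_{z,r}$, the theorem shows that $u$ is continuous on $B_1^+\cup\Gamma_1$. It also gives the optimal growth.

\begin{cor}\label{cor:growth}
If $x_0\in\Gamma_1$ and $u(x_0)=0$, then $u(X)\le C|X-x_0|^\beta$ for all $X$ with $y\ge0$ and $|X-x_0|\le\frac12(1-|x_0|)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:reg} to $u_{x_0,r}$ with $r=2|X-x_0|$. The infimum vanishes.
\end{proof}

\subsection{Adding a bump: Proof of Lemma \ref{lem:flux}}

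Let $\varphi\in C_c^\infty(B_1)$ be non-negative on $\Gamma_1$, and let $t>0$. The competitor $v=(u-t\varphi)_+$ satisfies $v\le u$ on $\Gamma_1$, so
\[
D(u)\le D(v)\le D(u-t\varphi).
\]
Letting $t\to0$ gives $D(u,\varphi)\le0$. Thus $\varphi\mapsto-D(u,\varphi)$ is a non-negative distribution in $B_1$, hence a Radon measure $\mu$. If $\varphi=0$ on $\Gamma_1$, the inequality applies to both $\varphi$ and $-\varphi$. So $\mu$ is carried by $\Gamma_1$.

Now let $\varphi\ge0$ everywhere. Expanding $J(u)\le J(u+\varphi)$, we obtain
\begin{equation}\label{eq:up}
\int\varphi\,d\mu\le\frac12D(\varphi)+\int_{\Gamma_1}\big((u+\varphi)^\gamma-u^\gamma\big)\,dx .
\end{equation}
The last integrand is at most $\varphi^\gamma$, which proves \eqref{eq:key}. Fix a non-negative $\eta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and take $\varphi(X)=r^\beta\eta((X-z)/r)$. Then
\[
r^\beta\mu(\Gamma_r(z))\le J(\varphi)=Cr^{n-2\sigma+2\beta},
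\]
which is (i). For (ii), take $\varphi\ge0$ supported in $B_r$. By concavity, the last integrand in \eqref{eq:up} is at most $\gamma m^{\gamma-1}\varphi$. Replace $\varphi$ by $t\varphi$, divide by $t$, and let $t\to0$. \qed

\subsection{Subtracting a potential: Proof of Lemma \ref{lem:linear}}

Here constants depend on $n,\sigma,\theta$. Let $\nu$ be the restriction of $\mu$ to $\Gamma_{3/4}$. Covering $\Gamma_{3/4}$ by balls of radius $\frac18$ shows that $\nu$ has total mass at most $CM$. Moreover,
\begin{equation}\label{eq:morrey}
\nu(B_r(X))\le CMr^{n-2\sigma+\theta}\qquad\text{for all }X\in\R^{n+1},\ r>0 .
\end{equation}
For $r\le\frac1{16}$ this holds because a ball $B_r(X)$ containing a point $z\in\Gamma_{3/4}$ lies in $B_{2r}(z)$. For larger $r$ it follows from the bound on the mass, since $n-2\sigma+\theta>0$.

Let $\Phi$ be the fundamental solution, that is, a radial function with
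\[
\nabla\Phi(X)=\kappa\,\frac{X}{|X|^{n+1+a}},\qquad\frac1\kappa=\int_{\partial B_1\cap\{y>0\}}y^a\,dS .
\]
Then $|\nabla^k\Phi(X)|\le C|X|^{2\sigma-n-k}$ for $k=1,2$. The function $y^a|\nabla\Phi|$ is locally integrable, and polar coordinates give
\begin{equation}\label{eq:fund}
\int_{\{y>0\}}y^a\,\nabla\Phi\cdot\nabla\varphi\,dX=-\varphi(0)\qquad\text{for }\varphi\in C_c^\infty(\R^{n+1}).
\end{equation}
For $y>0$ define the smooth function
\[
U(X)=\int\Phi(X-z)\,d\nu(z).
\]
Let $k=1$ if $\theta<1$, and $k=2$ if $\theta>1$. We split the integral into the shells $2^jy\le|X-z|<2^{j+1}y$ and use \eqref{eq:morrey}:
\begin{equation}\label{eq:DU}
|\nabla^kU(X)|\le CM\sum_{j\ge0}(2^jy)^{\theta-k}\le CMy^{\theta-k}.
\end{equation}

A classical argument of Hardy and Littlewood turns this into a H\"older bound. Put $g=\nabla^{k-1}U$ and $\alpha=\theta-k+1\in(0,1)$, so that $|\nabla g|\le CMy^{\alpha-1}$. Let $e=(0,1)$. Given $X_1,X_2$ in the upper half-space at distance $\ell$, integrate $\nabla g$ along the polygonal path through $X_1$, $X_1+\ell e$, $X_2+\ell e$, $X_2$. This gives
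\[
|g(X_1)-g(X_2)|\le CM\Big(2\int_0^\ell t^{\alpha-1}dt+\ell\cdot\ell^{\alpha-1}\Big)\le CM\ell^\alpha .
\]
Also $|\nabla U(e)|\le CM$, by the bound on the mass. After subtracting the constant $\sup_{B_1^+}U$ from $U$, we therefore have
\[
U\le0\ \text{ in }B_1^+,\qquad\|U\|_{C^\theta(B_1^+)}\le CM .
\]

Next, $U\in H$. If $\theta>1$, its gradient is bounded. If $\theta<1$, then \eqref{eq:DU} gives $y^a|\nabla U|^2\le CM^2y^{2(\theta-\sigma)-1}$, which is integrable because $\theta>\sigma$. By \eqref{eq:fund} and Fubini's theorem, $U$ has flux $\nu$. Hence $h=u-U\ge0$ satisfies the hypothesis of Lemma \ref{lem:even}, and
\[
\|h\|_{C^2(B_{1/2}^+)}\le C\inf_{B_{1/2}^+}h\le C\Big(M+\inf_{B_{1/2}^+}u\Big).
\]
Since $u=h+U$, the lemma follows. \qed

\subsection{The Lipschitz estimate when $\beta=1$}\label{sec:one}

As in \cite{Ph,Yang}, we work at the scale determined by the value of $u$. Fix $\theta=\frac{1+\sigma}2\in(\sigma,1)$. Since $r^\beta\le r^\theta$ for $r\le1$, the two lemmas show that every minimizer $v$ satisfies
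\begin{equation}\label{eq:theta}
\|v\|_{C^\theta(B_{1/2}^+)}\le C_1\Big(1+\inf_{B_{1/2}^+}v\Big).
\end{equation}
Fix a universal $\delta\in(0,\frac14)$ with $2C_1(3\delta)^\theta\le\frac12$. Given $X_0=(x_0,y_0)\in B_{1/2}^+$, put
\[
T=\max\{1,2u(X_0)\},\qquad\rho=u(X_0)/T\le\tfrac12 .
\]
By \eqref{eq:theta} for $u$, it is enough to prove that $|\nabla u(X_0)|\le CT$. If $y_0\ge\delta\rho$, this is immediate from \eqref{eq:interior}.

Suppose that $y_0<\delta\rho$. At the point $Y=(0,y_0/\rho)\in B_\delta^+$, the minimizer $v=u_{x_0,\rho}$ has $v(Y)=T$ and $\nabla v(Y)=\nabla u(X_0)$. By \eqref{eq:theta},
\[
v\ge T-2C_1T(3\delta)^\theta\ge\tfrac12\qquad\text{on }\Gamma_{2\delta}.
\]
By Lemma \ref{lem:flux}(ii), the flux of $v$ is at most $2\,dx$ on $\Gamma_{2\delta}$. So the flux of $X\mapsto v(2\delta X)$ is at most $2(2\delta)^{2\sigma}dx$ on $\Gamma_1$. We apply Lemma \ref{lem:linear} to this function with the exponent $2\sigma=2-\gamma>1$. Since $Y/(2\delta)\in B_{1/2}^+$, we get $2\delta|\nabla v(Y)|\le C(1+T)\le 2CT$. This completes the proof of Theorem \ref{thm:reg}. \qed

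\section{Nondegeneracy}

We prove the lower bound on the hyperplane itself, and at every point in the closure of the positivity set. In particular it holds at free boundary points.

\begin{thm}\label{thm:nondeg}
Let $u$ be a minimizer, and let $x_0$ lie in the closure of $\Gamma_1\cap\{u>0\}$. If $B_r(x_0)\subset B_1$, then
\[
\sup_{\Gamma_r(x_0)}u\ge c\,r^\beta .
\]
\end{thm}

\begin{proof}
It suffices to show that every minimizer with $u(0)>0$ satisfies
\begin{equation}\label{eq:unit}
m:=\sup_{\Gamma_{1/2}}u\ge c .
\end{equation}
Indeed, we may then choose $z\in\Gamma_{r/2}(x_0)$ with $u(z)>0$ and apply \eqref{eq:unit} to $u_{z,r/2}$.

We may assume that $m\le1$. Then $u(0)\le1$, so Theorem \ref{thm:reg} gives $u\le K$ in $B_{1/2}^+$ with $K$ universal. Let
\[
w(x,y)=9K\big(|x|^2-by^2+(1+b)y^{2\sigma}\big),\qquad b=\frac n{1+a}.
\]
Then $w\in H$ and $w(0)=0$. Since $y^{2\sigma}\ge y^2$, we have $w\ge9K|X|^2$ in $B_1^+$. A direct computation gives
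\[
\nabla\cdot(y^a\nabla w)=0,\qquad\lim_{y\to0}y^a\partial_yw=\Lambda:=18K\sigma(1+b).
\]
Thus $w$ has flux $\Lambda\,dx$. By density, $D(w,\varphi)=-\Lambda\int_{\Gamma_1}\varphi\,dx$ for every $\varphi\in H$ that vanishes near $\partial B_1$.

Set $\varphi=(u-w)_+$ in $B_{1/2}^+$. It vanishes where $|X|\ge\frac13$, because $w\ge K$ there, and we extend it by zero to $B_1^+$. The function $v=u-\varphi$ is a non-negative competitor, and $v=w$ wherever $\varphi>0$. Therefore
\[
\tfrac12D(u)-\tfrac12D(v)=\tfrac12D(\varphi)+D(w,\varphi)\ge-\Lambda\int_{\Gamma_1}\varphi\,dx .
\]
On $\Gamma_{1/2}$ we have $0\le v\le u\le m$, so $u^\gamma-v^\gamma\ge\gamma m^{\gamma-1}\varphi$. Adding the two contributions,
\[
0\ge J(u)-J(v)\ge(\gamma m^{\gamma-1}-\Lambda)\int_{\Gamma_1}\varphi\,dx .
\]
The integral is positive, since $\varphi$ is continuous and $\varphi(0)=u(0)>0$. Hence $m\ge(\gamma/\Lambda)^{1/(1-\gamma)}$, which proves \eqref{eq:unit}.
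\end{proof}

The theorem shows that the exponent in Theorem \ref{thm:reg} cannot be improved at any free boundary point. For $\beta=1$ it shows that $u(\cdot,0)$ is not differentiable at such a point, so Lipschitz continuity is the best possible. As in \cite{Yang}, a density estimate follows.

\begin{cor}
If $x_0$ is a free boundary point and $B_r(x_0)\subset B_1$, then
\[
|\Gamma_r(x_0)\cap\{u>0\}|\ge c\,|\Gamma_r(x_0)| ,
\]
where $|\cdot|$ is $n$-dimensional Lebesgue measure.
\end{cor}

\begin{proof}
Rescale to $x_0=0$ and $r=1$. Theorem \ref{thm:nondeg} gives $z\in\Gamma_{1/4}$ with $u(z)\ge c$. By Theorem \ref{thm:reg}, $u$ stays positive on a ball of universal radius about $z$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:even}}\label{app}

We quote the following from \cite[\S2.3]{FKS}, for the $A_2$ weight $|y|^a$. Let $f\in H^1(B_R,|y|^a)$ be a weak solution of $\nabla\cdot(|y|^a\nabla f)=0$ in $B_R$, and let $r<R$. Then $f$ is continuous and
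\[
\sup_{B_r}|f|\le C\|f\|_{L^2(B_R,|y|^a)},\qquad\sup_{B_r}f\le C\inf_{B_r}f\quad\text{if }f\ge0,
\]
where $C=C(n,\sigma,r,R)$.

The even reflection of $h$ is such a solution in $B_{3/4}$. Hence
\[
S:=\sup_{B_{2/3}}h\le C\inf_{B_{1/2}^+}h .
\]
Difference quotients of $h$ in the $x$ variables solve the same equation. Applying Caccioppoli's inequality to them, we see successively that $\nabla_x^jh$, for $j=1,2,3$, are solutions with $\|\nabla_x^jh\|_{L^2(B_{3/5},|y|^a)}\le CS$. So $|\nabla_x^jh|\le CS$ in $B_{1/2}$.

For $y>0$ the function $h$ is smooth, and $\partial_y(y^ah_y)=-y^a\Delta_xh$. It follows that $y^ah_y$ converges as $y\to0$, locally uniformly on $\Gamma_{1/2}$. Integrating by parts in $D(h,\varphi)=0$ shows that the limit is zero. Therefore, in $B_{1/2}^+$,
\[
h_y(x,y)=-y^{-a}\int_0^yt^a\,\Delta_xh(x,t)\,dt .
\]
This gives $|h_y|+|\nabla_xh_y|\le CSy$. Finally, $h_{yy}=-\Delta_xh-ah_y/y$ is bounded by $CS$. \qed

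\end{document}
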